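\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\Div{\mathrm{div}}
\def\supp{\mathrm{supp}\,}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of global stability in 2D]{A short proof of global stability estimates for the Calder\'on problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Santacesaria's stability estimate for the Gel'fand--Calder\'on problem in the plane: potentials with $m>2$ integrable derivatives are determined by the Dirichlet-to-Neumann map with logarithmic stability of exponent $m-2$ in the uniform norm. The proof uses Bukhgeim's solutions with a fixed quadratic coefficient and one application of H\"older's inequality in the Wiener algebra. The potentials need not be real or of conductivity type. The corresponding estimate for conductivities follows in a slightly sharper form.
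\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $D\subset\R^2$ with $C^2$ boundary and a potential $v\in L^\infty(D)$, possibly complex-valued, such that
\begin{equation}\label{eig}
\text{the Dirichlet problem for $-\Delta+v$ in $D$ has trivial kernel.}
\end{equation}
The Dirichlet-to-Neumann map $\Phi:H^{1/2}(\partial D)\to H^{-1/2}(\partial D)$ sends the trace of a solution $u\in H^1(D)$ of $\Delta u=vu$ to its normal derivative. In weak form, with bilinear pairing,
\begin{equation}\label{dn}
\langle\Phi(u|_{\partial D}),\varphi|_{\partial D}\rangle=\int_D(\nabla u\cdot\nabla\varphi+vu\varphi)\,dx,\qquad \varphi\in H^1(D).
\end{equation}
For a conductivity $\sigma$, bounded above and below by positive constants, the equation $\Div(\sigma\nabla u)=0$ and the form $\int_D\sigma\nabla u\cdot\nabla\varphi\,dx$ define in the same way the voltage-to-current map $\Lambda$. We are concerned with the inverse problems of Gel'fand and Calder\'on.

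\begin{prob}
Determine $v$ from $\Phi$.
\end{prob}
\begin{prob}
Determine $\sigma$ from $\Lambda$.
\end{prob}

The second reduces to the first for the potential $v=\Delta\sigma^{1/2}/\sigma^{1/2}$. Such potentials are said to be of conductivity type.

In the plane, global uniqueness is due to Nachman \cite{Na} for Problem 2 and to Bukhgeim \cite{B} for Problem 1. The latter result was recently extended to $L^p$ potentials, $p>1$, by C\^arstea--Wang \cite{CW} and Feizmohammadi \cite{F}. Logarithmic stability was first proved by Alessandrini \cite{A} in dimension $d\ge3$, and Mandache \cite{M} showed that the logarithm cannot be avoided. For $d=2$, Bukhgeim's method gave logarithmic estimates with exponents smaller than one in the works of Novikov--Santacesaria \cite{NS} and Bl{\aa}sten--Imanuvilov--Yamamoto \cite{BIY}.

Exponents that grow with the smoothness were found by Novikov \cite{N} for $d\ge3$ and by Santacesaria \cite{S} for $d=2$; see \cite{S2,S3} for non-zero energies. The proof in \cite{S} rests on the $\bar\partial$-method. It needs Nachman's theory of the Faddeev functions at all complex frequencies, which is the reason for its restriction to conductivity type. It also needs decay estimates for the scattering amplitude and stability estimates for generalised analytic functions. Our purpose is to prove the results of \cite{S} without these tools.

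As in \cite{S}, we assume that
\begin{equation}\label{hyp}
v\in W^{m,1}(\R^2)\ \text{for an integer } m>2,\qquad \supp v\subset D,\qquad \|v\|_{m,1}\le N,
\end{equation}
where $\|v\|_{m,1}=\max_{|J|\le m}\|\partial^Jv\|_{L^1(\R^2)}$. Norms of boundary operators are taken from $H^{1/2}(\partial D)$ to $H^{-1/2}(\partial D)$.

\begin{theo}\label{th1}
Suppose that $v_1,v_2$ satisfy \eqref{eig} and \eqref{hyp}, and denote their Dirichlet-to-Neumann maps by $\Phi_1,\Phi_2$. Then
\[
\|v_2-v_1\|_{L^\infty(D)}\le C\left(\log(3+\|\Phi_2-\Phi_1\|^{-1})\right)^{-(m-2)},
\]
with $C=C(D,N,m)$.
\end{theo}

\begin{theo}\label{th2}
Suppose that $0<\sigma_{\min}\le\sigma_j\le\sigma_{\max}$, that $\supp(\sigma_j-1)\subset D$, and that $\Delta\sigma_j^{1/2}/\sigma_j^{1/2}$ satisfies \eqref{hyp}, for $j=1,2$. Let $\Lambda_1,\Lambda_2$ be the voltage-to-current maps and $L=\log(3+\|\Lambda_2-\Lambda_1\|^{-1})$. Then
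\[
\|\sigma_2-\sigma_1\|_{L^\infty(D)}\le C\,L^{-m}\log(1+L),
\]
with $C=C(D,N,m,\sigma_{\min},\sigma_{\max})$.
\end{theo}

The right-hand sides are read as $0$ when the boundary maps coincide. Theorem \ref{th1} is \cite[Theorem 1.1]{S} with the conductivity type hypothesis removed. Theorem \ref{th2} implies \cite[Theorem 1.2]{S}, where the bound is $C_\alpha L^{-\alpha}$ for every $\alpha<m$.

The idea is the following. In Section \ref{sec3} we construct solutions $u_1,u_2$ for the two potentials such that
\[
u_1u_2=e^{i\tau x_1x_2}e^{-ik\cdot x}(1+\rho).
\]
For one sufficiently large $\tau$, the remainder $\rho$ has norm at most $1/2$ in the Wiener algebra, for all $k\in\R^2$. The boundary data therefore control the Fourier transform of $e^{i\tau x_1x_2}(v_2-v_1)$ up to an error of half its supremum, and this error can be absorbed (Section \ref{sec4}). Both theorems then follow in Section \ref{sec5}. In the usual form of Bukhgeim's method one lets $\tau\to\infty$, and the rate of convergence in the stationary phase formula limits the exponent. Here $\tau$ is fixed, so the factor $e^{i\tau x_1x_2}$ affects only the constants.

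Several ingredients are borrowed. The quadratic phase and the construction of solutions by two Cauchy transforms are Bukhgeim's \cite{B}. Astala, Faraco and Rogers \cite{AFR} estimated these solutions by Fourier methods, in Sobolev spaces. The integral identity, the splitting into low and high frequencies, and the equation for $\log(\sigma_2/\sigma_1)$ go back to Alessandrini \cite{A}. For linear phases, absorption of the remainder is a known device \cite{INUW,AS}. The version closest to ours is that of Liimatainen, Salo and Trad \cite{LST}, who absorb the supremum of finitely many Fourier coefficients. What we have not found in the literature is the Wiener algebra bound of Lemma \ref{key}, uniform in $k$, and its use with $\tau$ fixed.

\section{Preliminaries}

We collect four standard facts. Write $z=x_1+ix_2$, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$, so that $\Delta=4\partial\bar\partial$. Let $B_a=\{|z|<a\}$ and fix $l\ge1$ with $\overline D\subset B_l$. Constants $C$ depend only on the parameters listed in the theorem being proved, and never on $k$.

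\subsection*{The Wiener algebra}
Let $\hat g(\xi)=\int_{\R^2}e^{-i\xi\cdot x}g(x)\,dx$. The Banach space $\A$ consists of the inverse Fourier transforms of integrable functions, with norm $\|g\|_\A=(2\pi)^{-2}\|\hat g\|_{L^1}$. Fourier inversion and the formula $\widehat{fg}=(2\pi)^{-2}\hat f*\hat g$ give, for $g,h\in\A$ and $f\in L^1$,
\begin{equation}\label{alg}
\|g\|_{L^\infty}\le\|g\|_\A,\qquad \|gh\|_\A\le\|g\|_\A\|h\|_\A,\qquad \|\widehat{fg}\|_{L^\infty}\le\|\hat f\|_{L^\infty}\|g\|_\A .
\end{equation}
Integration by parts gives
\begin{equation}\label{decay}
|\hat g(\xi)|\le c(m)\|g\|_{m,1}(1+|\xi|)^{-m}.
\end{equation}
Since $m>2$, hypothesis \eqref{hyp} implies $\|v\|_\A\le C$.

\subsection*{Truncated Cauchy kernels}
Put $K_a(z)=1/(\pi z)$ in $B_a$ and $K_a=0$ elsewhere. If $g$ is bounded and vanishes outside $B_{a-l}$, the truncation does not affect the values of $K_a*g$ in $B_l$. Hence, in the sense of distributions,
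\begin{equation}\label{cauchy}
\bar\partial(K_a*g)=g,\qquad \partial(\overline{K_a}*g)=g\qquad\text{in }B_l.
\end{equation}
Moreover $K_a\in L^1\cap L^{3/2}$. By the Hausdorff--Young inequality, the Fourier transforms of $K_a$ and $\overline{K_a}$ belong to $L^3$.

\subsection*{The interior gradient estimate}
If $u$ and $\Delta u$ are bounded in $B_l$, then $u\in C^1(B_l)$ and
\begin{equation}\label{grad}
\|u\|_{C^1(\overline D)}\le c(D)\left(\|u\|_{L^\infty(B_l)}+\|\Delta u\|_{L^\infty(B_l)}\right).
\end{equation}
Indeed, $u$ is the sum of the Newtonian potential of $(\Delta u)|_{B_l}$ and a bounded harmonic function.

\subsection*{Alessandrini's identity}
Let $u_j\in H^1(D)$ solve $\Delta u_j=v_ju_j$, $j=1,2$. By \eqref{dn} each $\Phi_j$ is symmetric. Using \eqref{dn} for each solution, with the other as test function, we get
\begin{equation}\label{aless}
\int_D(v_2-v_1)u_1u_2\,dx=\langle(\Phi_2-\Phi_1)(u_2|_{\partial D}),u_1|_{\partial D}\rangle .
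\end{equation}

\section{Estimates on the Bukhgeim solutions}\label{sec3}

For $\tau>0$ and $k\in\R^2$ define
\[
\phi_1=\frac{\tau}{4}z^2-\frac{k_2+ik_1}{2}\,z,\qquad \phi_2=-\overline{\phi_1},\qquad
E=e^{\phi_1+\phi_2}=e^{i(\tau x_1x_2-k\cdot x)} .
\]
Thus $\phi_1$ is holomorphic, $\phi_2$ is antiholomorphic and $|E|=1$. For $g\in\A$ vanishing outside $D$, set
\[
T_1g=\tfrac14K_{4l}*\left(\overline E\,\big(\overline{K_{2l}}*(Eg)\big)\right),\qquad
T_2g=\tfrac14\overline{K_{4l}}*\left(\overline E\,\big(K_{2l}*(Eg)\big)\right).
\]

\begin{lem}\label{key}
For $j=1,2$ and all $\tau>0$, $k\in\R^2$,
\begin{gather}
\Delta(e^{\phi_j}T_jg)=e^{\phi_j}g\quad\text{in }B_l,\label{inv}\\
\|T_jg\|_\A\le c(l)\,\tau^{-2/3}\|g\|_\A.\label{small}
\end{gather}
\end{lem}

\begin{proof}
Let $j=1$ and $b=\overline{K_{2l}}*(Eg)$. This function is bounded and vanishes outside $B_{3l}$. By \eqref{cauchy}, we have $\partial b=Eg$ and $4\bar\partial T_1g=\overline Eb$ in $B_l$. Since $e^{\phi_1}\overline E=e^{-\phi_2}$,
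\[
\Delta(e^{\phi_1}T_1g)=\partial\left(e^{\phi_1}\,4\bar\partial T_1g\right)=\partial(e^{-\phi_2}b)=e^{-\phi_2}Eg=e^{\phi_1}g
\]
in $B_l$, which is \eqref{inv}.

For $y\in\R^2$ write $y^*=(y_2,y_1)$. Expanding the phase, we find
\[
\overline{E(x)}\,E(x-y)=E(-y)\,e^{-i\tau y^*\cdot x}.
\]
So $h=\overline Eb$ is a superposition of translated and modulated copies of $g$:
\[
h(x)=\int_{\R^2}\overline{K_{2l}(y)}\,E(-y)\,e^{-i\tau y^*\cdot x}g(x-y)\,dy .
\]
Taking the Fourier transform in $x$ gives a bound in which $k$ no longer appears:
\[
|\hat h(\xi)|\le\int_{\R^2}|K_{2l}(y)|\,|\hat g(\xi+\tau y^*)|\,dy .
\]
Now $4\widehat{T_1g}=\widehat{K_{4l}}\,\hat h$. We integrate in $\xi$, substitute $\eta=\xi+\tau y^*$, and apply H\"older's inequality in $y$:
\begin{align*}
4\|\widehat{T_1g}\|_{L^1}
&\le\int_{\R^2}|\hat g(\eta)|\int_{\R^2}|K_{2l}(y)|\,|\widehat{K_{4l}}(\eta-\tau y^*)|\,dy\,d\eta\\
&\le\tau^{-2/3}\,\|K_{2l}\|_{L^{3/2}}\,\|\widehat{K_{4l}}\|_{L^3}\,\|\hat g\|_{L^1}.
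\end{align*}
This proves \eqref{small}. For $j=2$, exchange $\partial$ with $\bar\partial$, $K_a$ with $\overline{K_a}$, and $\phi_1$ with $\phi_2$.
\end{proof}

\begin{prop}\label{sol}
There is $\tau=\tau(D,N,m)>0$ with the following property. If $v_1,v_2$ satisfy \eqref{hyp} and $k\in\R^2$, then the equations $\Delta u_j=v_ju_j$ have solutions $u_j\in H^1(D)$ such that
\[
u_1u_2=E\,(1+\rho),\qquad \|\rho\|_\A\le\tfrac12,\qquad \|u_j\|_{H^1(D)}\le Ce^{l|k|/2}.
\]
\end{prop}

\begin{proof}
Since $\|v_j\|_\A\le C$, we can fix $\tau=\tau(D,N,m)$ so that $c(l)\tau^{-2/3}\|v_j\|_\A\le1/6$. By \eqref{small} and \eqref{alg}, the map $r\mapsto T_j(v_j(1+r))$ is a contraction of $\A$. Its fixed point $r_j$ satisfies $\|r_j\|_\A\le\frac16(1+\|r_j\|_\A)$, that is, $\|r_j\|_\A\le1/5$.

Put $u_j=e^{\phi_j}(1+r_j)$. As $e^{\phi_j}$ is harmonic, \eqref{inv} gives $\Delta u_j=v_ju_j$ in $B_l$. In that disc $|u_j|\le Ce^{l|k|/2}$, so the $H^1$ bound follows from \eqref{grad}. Finally, $\rho=r_1+r_2+r_1r_2$ satisfies $\|\rho\|_\A\le 11/25$.
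\end{proof}

\section{From $\Phi$ to $\hat v$}\label{sec4}

From now on $\tau$ is the number fixed in Proposition \ref{sol}, and
\[
w=v_2-v_1,\qquad \delta=\|\Phi_2-\Phi_1\|,\qquad L=\log(3+\delta^{-1}).
\]

\begin{prop}\label{four}
Under the hypotheses of Theorem \ref{th1}, $\|\hat w\|_{L^\infty}\le CL^{-m}$.
\end{prop}

\begin{proof}
Let $f=e^{i\tau x_1x_2}w$. Leibniz's rule gives $\|f\|_{m,1}\le C$, so by \eqref{decay}
\begin{equation}\label{high}
|\hat f(k)|\le C(1+|k|)^{-m},\qquad k\in\R^2.
\end{equation}
For a given $k$, the solutions of Proposition \ref{sol} satisfy
\[
\int_Dwu_1u_2\,dx=\hat f(k)+\widehat{f\rho}\,(k).
\]
By \eqref{aless} and the trace theorem, the left-hand side has modulus at most $Ce^{l|k|}\delta$. By \eqref{alg}, the last term has modulus at most $\frac12\|\hat f\|_{L^\infty}$, although $\rho$ depends on $k$. Hence
\begin{equation}\label{low}
|\hat f(k)|\le Ce^{l|k|}\delta+\tfrac12\|\hat f\|_{L^\infty},\qquad k\in\R^2.
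\end{equation}
Given $R>0$, use \eqref{low} for $|k|\le R$ and \eqref{high} for $|k|>R$, and take the supremum over $k$. Since $\|\hat f\|_{L^\infty}$ is finite, we obtain
\[
\|\hat f\|_{L^\infty}\le C\left(e^{lR}\delta+R^{-m}\right).
\]
If $0<\delta\le1$, then $\delta\le4e^{-L}$, and the choice $R=L/(2l)$ yields
\[
\|\hat f\|_{L^\infty}\le C(e^{-L/2}+L^{-m})\le CL^{-m}.
\]
If $\delta>1$, then $L<\log4$ and the same bound follows from \eqref{high}. If $\delta=0$, letting $R\to\infty$ gives $f=0$.

To return to $w$, fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $D$. Then $w$ is the product of $f$ and $\chi e^{-i\tau x_1x_2}$, which is a fixed element of $\A$. By \eqref{alg}, $\|\hat w\|_{L^\infty}\le C\|\hat f\|_{L^\infty}$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec5}

We may assume $\delta>0$, since otherwise the arguments below apply with any $L>1$.

\begin{proof}[Proof of Theorem \ref{th1}]
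By Fourier inversion, Proposition \ref{four} and \eqref{decay},
\[
\|w\|_{L^\infty}\le C\int_{|\xi|\le L}L^{-m}\,d\xi+C\int_{|\xi|>L}|\xi|^{-m}\,d\xi\le CL^{-(m-2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Extend $\gamma_j=\sigma_j^{1/2}$ by $1$ outside $D$, and let $v_j=\Delta\gamma_j/\gamma_j$. Then $\Delta\gamma_j=v_j\gamma_j$ is bounded, so $\gamma_j\in H^2_{\mathrm{loc}}$, and $\|\gamma_j\|_{C^1(\overline D)}\le C$ by \eqref{grad}. Because $\gamma_j=1$ near $\partial D$, integration by parts gives, for $u,\varphi\in H^1(D)$,
\[
\int_D\big(\nabla(\gamma_ju)\cdot\nabla(\gamma_j\varphi)+v_j\gamma_j^2u\varphi\big)\,dx=\int_D\sigma_j\nabla u\cdot\nabla\varphi\,dx .
\]
Hence $v_j$ satisfies \eqref{eig} and $\Phi_j=\Lambda_j$. Proposition \ref{four} and \eqref{decay} now show that
\[
\|w\|_{H^{-1}(\R^2)}^2\le C\int_{\R^2}\frac{\min(L^{-2m},|\xi|^{-2m})}{1+|\xi|^2}\,d\xi\le CL^{-2m}\log(1+L).
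\]

The function $g=\log(\gamma_2/\gamma_1)$ belongs to $C^1_c(D)$, satisfies $\|\nabla g\|_{L^\infty}\le C$, and solves
\[
\Div(\gamma_1\gamma_2\nabla g)=\gamma_1\Delta\gamma_2-\gamma_2\Delta\gamma_1=\gamma_1\gamma_2w .
\]
Testing this equation with $g$ and using Poincar\'e's inequality, we get
\[
\sigma_{\min}\|\nabla g\|_{L^2}^2\le\|w\|_{H^{-1}}\|\gamma_1\gamma_2g\|_{H^1}\le C\|w\|_{H^{-1}}\|\nabla g\|_{L^2}.
\]
Thus $\|\nabla g\|_{L^2}\le CL^{-m}(\log(1+L))^{1/2}$.

For $x\in D$, we represent $g(x)$ as the Newtonian potential of $\Delta g$, integrate by parts, and split the integral at $|x-y|=\varepsilon$, where $\varepsilon=L^{-m}<1$. The Cauchy--Schwarz inequality on the outer part gives
\begin{align*}
|g(x)|\le\frac1{2\pi}\int_D\frac{|\nabla g(y)|}{|x-y|}\,dy
&\le\varepsilon\|\nabla g\|_{L^\infty}+C\big(\log(2l/\varepsilon)\big)^{1/2}\|\nabla g\|_{L^2}\\
&\le CL^{-m}\log(1+L).
\end{align*}
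Since $|\sigma_2-\sigma_1|\le2\sigma_{\max}|g|$, the theorem follows.
\end{proof}

\end{document}
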